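\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\mathsc}[1]{\text{\normalfont\scshape #1}}
\newcommand{\poly}{\mathsc{Poly}_d}
\newcommand{\sym}{\mathsc{Sym}}
\newcommand{\NC}{\mathsc{NC}_d}
\newcommand{\cvl}{\mathbf{cvl}}

\begin{document}

\title[Polynomials, Subwords and Meets]{Polynomials, Subwords and Meets:\\
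  A Short Route to the Branched Rectangle Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dougherty and McCammond proved that the monic centered polynomials of
  degree $d$ with critical values in a closed rectangle form a full
  subcomplex of the product of two order complexes of noncrossing
  partitions. This article gives a short proof, including the metric
  statement. When the plane is cut along parallel slanted rays, the
  monodromies of vertical and horizontal lines become subwords of a
  single factorization of a $d$-cycle. Their meets are the monodromies of
  quadrants, and these determine the polynomial. The theorem for an
  interval is a special case, and the theorems for an annulus and a
  circle follow with the help of one more lemma.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $d\geq 2$ and put $n=d-1$. For $\Ub\subset\C$, write $\poly(\Ub)$ for
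the space of polynomials $z^d+a_2z^{d-2}+\cdots+a_d$ with every critical
value in $\Ub$. Let $\NC$ be the lattice of noncrossing partitions,
regarded as the permutations below $\delta=(1\ 2\ \cdots\ d)$, and let
$|\NC|$ be its order complex. Dougherty and McCammond \cite{DM} used
$|\NC|$ to give $\poly(\Ub)$ a metric cell structure when $\Ub$ is a
rectangle, an interval, an annulus or a circle. Our purpose is to prove
their results more simply.

The method is already visible for cubics. Suppose that the two critical
values have different real parts and different imaginary parts. Cutting
upward from them factors $\delta$ into transpositions $\sigma_1\sigma_2$,
listed from left to right, and each of the three possible factorizations
comes from exactly one cubic. A vertical line between the critical values
has monodromy $\lambda=\sigma_1$. A horizontal line between them has
monodromy $\mu=\sigma_1$ or $\mu=\sigma_2$, depending on which is lower.
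So the meet $\lambda\wedge\mu$ is nontrivial exactly when the lower left
quadrant contains a critical value, and $(\lambda,\mu)$ tells us how to
match the real parts with the imaginary parts. The six pairs that occur
select six of the nine products of triangles in
$|\mathsc{NC}_3|\times|\mathsc{NC}_3|$. The main theorem is the general
form of this picture.

\begin{mainthm}[Rectangles: Theorem~\ref{thm:rect}]\label{main:rect}
  Let $\Qb$ be a closed rectangle. The stratified Euclidean metric makes
  $\poly(\Qb)$ isometric to the full subcomplex of $|\NC|\times|\NC|$
  spanned by the basketballs, with its orthoscheme metric. This complex
  is a closed $2n$-ball with $\frac{1}{3d+1}\binom{4d}{d}$ vertices and
  $n!\,d^{d-2}$ cells of dimension $2n$.
\end{mainthm}

Restricting to one side of the rectangle gives the second theorem.

\begin{mainthm}[Intervals: Theorem~\ref{thm:int}]\label{main:int}
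  For a closed interval $\Ib$, the space $\poly(\Ib)$ is isometric to
  $|\NC|$.
\end{mainthm}

Gluing two opposite sides gives the other two.

\begin{mainthm}[Annuli: Theorem~\ref{thm:ann}]\label{main:ann}
  For a closed annulus $\Ab$, the space $\poly(\Ab)$ is homeomorphic to a
  complex obtained from $\poly(\Qb)$ by isometric identifications of
  faces.
\end{mainthm}

\begin{mainthm}[Circles: Theorem~\ref{thm:circ}]\label{main:circ}
  For a circle $\Tb$, the space $\poly(\Tb)$ is obtained from
  $\poly(\Ib)$ by identifying faces, and it is isometric to the dual
  braid complex $K_d$ with its orthoscheme metric.
\end{mainthm}

These are Theorems C, A, D and B of \cite{DM}, together with the
description of the subcomplex given there. Theorems E--G of \cite{DM}
concern homotopies of the set $\Ub$. We do not need them or reprove them
in general, but the resulting compactifications of $\poly(\C)$ and
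$\poly(\C\setminus\{0\})$, and the fact that $K_d$ is a spine of the
latter, are recovered in Lemma~\ref{lem:ball} and
Corollary~\ref{cor:spine}.

\subsection*{Connections to the literature}
The proof in \cite{DM} first shows that the Lyashko--Looijenga map is a
stratified covering, and lifts paths and homotopies through it. It then
combines the degree of that map with the transitivity of the Hurwitz
action, and finally rebuilds a planar cell complex and its dual from two
chains of matchings. Lee \cite{Lee} adapts this strategy to type $B$, and
Postel-Vinay \cite{PV} uses the construction to study shuffle
polynomials. None of these steps occurs below. We rely only on textbook
facts about coverings and compact Riemann surfaces and on Biane's
description of $\NC$ \cite{Biane}. Known counting formulas are used at
the end, solely to name the vertices and to count cells.

Several ingredients are borrowed. The embedding is the one defined in
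\cite{DM}. Proposition~\ref{prop:cuts}, which we prove, is the classical
Riemann existence theorem for polynomials \cite[Chapter~1]{LZ}; Bessis
\cite{Bessis} extended the correspondence with factorizations to
reflection groups. Moved spaces are used as in Brady and Watt \cite{BW},
and the Boolean lattice of subwords in Lemma~\ref{lem:subwords} is
familiar as an apartment in $|\NC|$ \cite{BM,HS}. Cells indexed by
rectangular arrays, as in Lemma~\ref{lem:grid}, appear in Bianchi's
Hurwitz spaces \cite{Bia1}, and Lemma~\ref{lem:push} is an elementary
relative of his functoriality theorem \cite{Bia2}. See also \cite{DM2}
for the cell structure on multisets in a rectangle. Versions of the spine
go back to \cite{Bessis} and \cite{Thurston}. What we add is the
identity \eqref{eq:meet} between quadrants and meets, and the use of
meets to obtain both the injectivity and the image of the embedding.

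\subsection*{Structure of the article}
Section~\ref{sec:nc} contains the algebra and Section~\ref{sec:poly}
contains the analysis. Section~\ref{sec:rect} combines them to prove
Theorems~\ref{main:rect} and~\ref{main:int}. Section~\ref{sec:ann}
deduces Theorems~\ref{main:ann} and~\ref{main:circ}.

\section{Subwords and Meets}\label{sec:nc}

This section proves two lemmas about factorizations of $\delta$ and
defines the complex in Theorem~\ref{main:rect}. Permutations are composed
from right to left.

\begin{defn}[Noncrossing permutations]\label{def:nc}
  The \emph{moved space} $M(\sigma)$ of $\sigma\in\sym_d$ is the image of
  $\sigma-1$ on $\R^d$. It consists of the vectors with coordinate sum
  zero on every cycle, so its dimension $\ell(\sigma)$ is $d$ minus the
  number of cycles. Since $\sigma\tau-1=(\sigma-1)\tau+(\tau-1)$, we have
  $M(\sigma\tau)\subset M(\sigma)+M(\tau)$, and $\ell$ is subadditive. A
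  factorization $\sigma=\sigma_1\cdots\sigma_m$, possibly with trivial
  factors, is \emph{reduced} if $\ell(\sigma)=\sum\ell(\sigma_r)$.
  Comparing dimensions then gives $M(\sigma)=\bigoplus M(\sigma_r)$.

  Write $\sigma\leq\tau$ if $\tau=\sigma\cdot(\sigma^{-1}\tau)$ is
  reduced. As $\ell$ is invariant under conjugation, it is equivalent
  that $\tau=(\tau\sigma^{-1})\cdot\sigma$ be reduced. Let
  $\NC=\{\sigma\mid\sigma\leq\delta\}$. By \cite{Biane}, taking cycles is
  an isomorphism from $\NC$ to the lattice of noncrossing partitions of
  $\{1,\ldots,d\}$ under refinement. In particular, for
  $\sigma,\tau\in\NC$,
  \begin{equation}\label{eq:order}
    \sigma\leq\tau \iff M(\sigma)\subset M(\tau).
  \end{equation}
\end{defn}

\begin{lem}[Subwords]\label{lem:subwords}
  Let $\delta=\sigma_1\cdots\sigma_m$ be reduced. For
  $S\subset\{1,\ldots,m\}$, let the \emph{subword} $\sigma_S$ be the
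  product of the $\sigma_r$ with $r\in S$, in the given order. This
  product is reduced and lies in $\NC$, and
  $\sigma_S\wedge\sigma_{S'}=\sigma_{S\cap S'}$.
\end{lem}

\begin{proof}
  Move the factors indexed by $S$ to the front using
  $\tau\sigma=\sigma(\sigma^{-1}\tau\sigma)$. Lengths of factors do not
  change, so we obtain a reduced factorization of $\delta$ that begins
  with the subword. By subadditivity, the subword is reduced and
  $\sigma_S\leq\delta$. Thus $M(\sigma_S)=\bigoplus_{r\in S}M(\sigma_r)$.
  The sum over all $r$ is direct, so
  $M(\sigma_S)\cap M(\sigma_{S'})=M(\sigma_{S\cap S'})$. Now apply
  \eqref{eq:order}.
\end{proof}

\begin{defn}[Compatible pairs]\label{def:compatible}
  A pair $(\lambda,\mu)$ is \emph{compatible} if $\lambda=\tau_1\tau_2$
  and $\mu=\tau_2\tau_3$ for some reduced factorization
  $\delta=\tau_1\tau_2\tau_3\tau_4$. Lemma~\ref{lem:subwords} gives
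  $\tau_2=\lambda\wedge\mu$. So the factorization is unique, and the
  relation $\tau_3\leq\tau_3\tau_4$ reads
  \begin{equation}\label{eq:compatible}
    (\lambda\wedge\mu)^{-1}\mu\leq\lambda^{-1}\delta.
  \end{equation}
\end{defn}

\begin{example}[Prefixes]\label{ex:prefix}
  In Lemma~\ref{lem:subwords}, if $S$ is an initial segment and $S'$ is
  arbitrary, then $(\sigma_S,\sigma_{S'})$ is compatible. Indeed, take
  $\tau_2=\sigma_{S\cap S'}\leq\sigma_S$ and
  $\tau_3=\sigma_{S'\setminus S}\leq\sigma_S^{-1}\delta$. In particular,
  every pair in $\NC$ with an entry equal to $1$ or $\delta$ is
  compatible.
\end{example}

Conversely, two chains whose members are compatible in pairs come from a
single factorization.

\begin{lem}[Grids]\label{lem:grid}
  Let $1=\lambda_0\leq\cdots\leq\lambda_{k+1}=\delta$ and
  $1=\mu_0\leq\cdots\leq\mu_{l+1}=\delta$, with every $(\lambda_i,\mu_j)$
  compatible. Then there is a reduced factorization
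  \[
    \delta=(\sigma_{0l}\cdots\sigma_{00})(\sigma_{1l}\cdots\sigma_{10})
    \cdots(\sigma_{kl}\cdots\sigma_{k0})
  \]
  in which $\lambda_i$ is the subword with first index less than $i$, and
  $\mu_j$ is the subword with second index less than $j$.
\end{lem}

\begin{proof}
  Put $s_i=\lambda_i^{-1}\lambda_{i+1}$, so that $\delta=s_0\cdots s_k$
  is reduced. Fix $j$, and put $g_i=\lambda_i\wedge\mu_j$ and
  $t_{ij}=g_i^{-1}g_{i+1}$. The $g_i$ increase from $1$ to $\mu_j$, so
  $\mu_j=t_{0j}\cdots t_{kj}$ is reduced. Using \eqref{eq:compatible},
  \[
    t_{ij}\leq g_{i+1}\leq\lambda_{i+1}=s_0\cdots s_i
    \quad\text{and}\quad
    t_{ij}\leq g_i^{-1}\mu_j\leq\lambda_i^{-1}\delta=s_i\cdots s_k.
  \]
  Hence $t_{ij}\leq s_i$ by Lemma~\ref{lem:subwords}. Splitting every
  $s_i$ as $t_{ij}\cdot(t_{ij}^{-1}s_i)$ exhibits $\mu_j$ and $s_i$ as
  subwords of one reduced factorization of $\delta$, and the same lemma
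  gives $t_{ij}=\mu_j\wedge s_i$. It follows that
  $1=t_{i0}\leq\cdots\leq t_{i,l+1}=s_i$. Set
  $\sigma_{ij}=t_{i,j+1}t_{ij}^{-1}$. Then
  $s_i=\sigma_{il}\cdots\sigma_{i0}$ is reduced and
  $t_{ij}=\sigma_{i,j-1}\cdots\sigma_{i0}$, as required.
\end{proof}

\begin{defn}[Step functions]\label{def:step}
  Fix a closed interval $\Ib$. A point of $|\NC|$ is a chain
  $\lambda_1<\cdots<\lambda_k$ together with positive barycentric
  coordinates. Subdivide $\Ib=[x_0,x_k]$ at $x_0<\cdots<x_k$ so that the
  relative lengths of the pieces are these coordinates, and assign the
  value $\lambda_i$ to $(x_{i-1},x_i)$. This identifies $|\NC|$ with the
  weakly increasing functions $\Ib\to\NC$, where values at finitely many
  points are ignored. With $s_i=\lambda_i^{-1}\lambda_{i+1}$, the
  \emph{orthoscheme metric} \cite{BM} on this simplex, scaled by the
  length of $\Ib$, is
  \[
    \sum_{0<i<k}\ell(s_i)\,dx_i^2 .
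  \]
\end{defn}

\begin{defn}[The complex $X$]\label{def:X}
  Let $\Qb=\Ib\times\Jb\subset\R^2=\C$ be a closed rectangle. We describe
  the first factor of $|\NC|\times|\NC|$ by step functions on $\Ib$, and
  the second by step functions on $\Jb$, with values
  $\mu_1<\cdots<\mu_l$ and subdivision $y_0<\cdots<y_l$. Let $X$ be the
  full subcomplex on the compatible pairs. Its cells are the products of
  two simplices for which every $(\lambda_i,\mu_j)$ is compatible. Cells
  have the product metric, and $X$ has the resulting path metric.
\end{defn}

\section{Polynomials and Cuts}\label{sec:poly}

This section converts polynomials into reduced factorizations. The
critical values of $p$, counted with multiplicity, form a point $\cvl(p)$
of $\C^n/\sym_n$ that depends continuously on $p$. We first obtain
compactness from the usual weighted scaling.

\begin{lem}[Balls]\label{lem:ball}
  Let $\Ub\subset\C$ be compact and convex with nonempty interior $U$.
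  There is a homeomorphism $\poly(\C)\to\C^n$ carrying $\poly(\Ub)$ onto
  the closed unit ball and $\poly(U)$ onto the open unit ball.
\end{lem}

\begin{proof}
  Adding a constant, assume $0\in U$. Let $h(p)$ be the least $t\geq0$
  with $\cvl(p)\subset t\Ub$. This is a continuous function. If $h(p)=0$,
  then all $n$ critical points are roots, so $p$ has $d-n=1$ distinct
  root and $p=z^d$. For $t>0$, replacing $p(z)$ by $tp(t^{-1/d}z)$
  multiplies the critical values by $t$ and the coefficient $a_r$ by
  $t^{r/d}$. In the coordinates $c_r=|a_r|^{d/r-1}a_r$, where
  $2\leq r\leq d$, we therefore have $h(tc)=th(c)$. The map
  $c\mapsto h(c)\,c/|c|$, with $0\mapsto0$, is the required
  homeomorphism.
\end{proof}

\begin{defn}[Monodromy]\label{def:monodromy}
  Fix a square $\Omega=(-N,N)^2$ containing the compact sets under
  discussion. All loops are based at its corner $b=(-N,-N)$, and
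  boundaries are oriented counterclockwise. Along the ray
  $\{tb\mid t\geq1\}$, take the root $w^{1/d}$ with argument
  $-3\pi/(4d)$, and let $\zeta=\exp(2\pi\sqrt{-1}/d)$. For
  $p\in\poly(\Omega)$, the $d$ lifts of this ray satisfy
  $z\sim\zeta^aw^{1/d}$ for $a=1,\ldots,d$, and we call their initial
  points $z_a$. A loop $\gamma$ missing $\cvl(p)$ has \emph{monodromy}
  $\rho_p(\gamma)\in\sym_d$, which sends $a$ to $a'$ when the lift
  starting at $z_a$ ends at $z_{a'}$. A turn around infinity multiplies
  $w^{1/d}$ by $\zeta$, so $\rho_p(\partial\Omega)=\delta$.

  Monodromy is \emph{stable}: $\rho_p(\gamma)$ is unchanged by
  sufficiently small perturbations of $p$ and uniformly small
  perturbations of $\gamma$. This is because simple roots of $p(z)=w$
  vary continuously with $(p,w)$, and the asymptotics defining the labels
  are locally uniform in $p$.
\end{defn}

\begin{figure}
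  \centering
  \begin{tikzpicture}[scale=.85]
    \draw (0,0) rectangle (5,5);
    \filldraw[thick,fill=black!10] (0,0) rectangle (3,2.8);
    \draw[dashed] (3,2.8)--(3,5) (3,2.8)--(5,2.8);
    \draw[thick,-latex] (.8,3.7)--(1.7,5.5) node[above] {$\sigma_1$};
    \draw[thick,-latex] (1.2,1.9)--(3,5.5) node[above] {$\sigma_2$};
    \draw[thick,-latex] (2.3,.9)--(4.6,5.5) node[above] {$\sigma_3$};
    \draw[thick,-latex] (3.9,2.1)--(5.6,5.5) node[above] {$\sigma_4$};
    \fill (.8,3.7) circle (2pt) (1.2,1.9) circle (2pt)
      (2.3,.9) circle (2pt) (3.9,2.1) circle (2pt) (0,0) circle (2pt);
    \node[below left] at (0,0) {$b$};
    \node[below] at (3,0) {$x$};
    \node[left] at (0,2.8) {$y$};
  \end{tikzpicture}
  \caption{The part of $\Omega$ left of $x$ has boundary monodromy
    $\sigma_1\sigma_2\sigma_3$, and the part below $y$ has
    $\sigma_2\sigma_3\sigma_4$. The shaded quadrant has their meet
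    $\sigma_2\sigma_3$.\label{fig:cuts}}
\end{figure}

\begin{defn}[Slanted cuts]\label{def:cuts}
  Let $V\subset\Omega$ be finite. Choose a vector $u$ with both
  coordinates positive that is not parallel to a line through two points
  of $V$. The \emph{cuts} are the disjoint rays from the points of $V$ in
  the direction $u$. Number $V=\{v_1,\ldots,v_m\}$ so that the cuts are
  ordered from left to right when facing along $u$. If $u$ is nearly
  vertical, this orders $V$ by increasing real part, with ties broken by
  decreasing imaginary part.

  The complement of the cuts is simply connected. For $p\in\poly(V)$ its
  preimage consists of $d$ sheets, numbered by the points $z_a$. Define
  $\sigma_r\in\sym_d$ so that crossing the $r$th cut from right to left
  leads from sheet $a$ to sheet $\sigma_r(a)$.
\end{defn}

For $x,y>-N$, let $\gamma_{x,y}$ be the boundary of $[-N,x]\times[-N,y]$,
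and suppose that it misses $V$. A cut starting inside this rectangle
leaves it once, through the right side or the top, and the other cuts
miss it. The loop crosses the former from right to left, in decreasing
order of index (Figure~\ref{fig:cuts}). Therefore
\begin{equation}\label{eq:quadrant}
  \rho_p(\gamma_{x,y})=\sigma_S,\qquad
  S=\{r\mid \Re v_r<x \text{ and } \Im v_r<y\}.
\end{equation}
In particular, $\sigma_1\cdots\sigma_m=\delta$.

\begin{prop}[Cutting and gluing]\label{prop:cuts}
  The map $p\mapsto(\sigma_1,\ldots,\sigma_m)$ is a bijection from
  $\poly(V)$ to the reduced factorizations of $\delta$ with $m$ factors.
  The multiplicity of $v_r$ in $\cvl(p)$ is $\ell(\sigma_r)$.
\end{prop}

\begin{proof}
  The cycles of $\sigma_r$ correspond to the preimages of $v_r$, and
  their sizes are the local degrees. So $v_r$ has multiplicity
  $\ell(\sigma_r)$, and these numbers add up to $n=\ell(\delta)$.

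  Conversely, given a reduced factorization, glue $d$ copies of the cut
  plane according to the $\sigma_r$. The result covers $\C\setminus V$
  with monodromy $\delta$ along $\partial\Omega$, so it is connected.
  Filling in the punctures gives a compact Riemann surface $\Sigma$ and a
  meromorphic function $w$ of degree $d$ with only one pole. The total
  ramification is $\sum\ell(\sigma_r)+n=2d-2$. By the Riemann--Hurwitz
  formula $\Sigma$ has genus zero, so it is isomorphic to the Riemann
  sphere \cite[\S\S8,\,16,\,17]{Forster}. Choose a coordinate $z$ on
  $\Sigma$ with the pole at infinity. Then $w$ is a polynomial in $z$,
  and $z$ is unique up to $z\mapsto\alpha z+\beta$. Exactly one $\alpha$
  makes $z\sim w^{1/d}$ along the ray in sheet $d$, and then exactly one
  $\beta$ makes the polynomial centered. It is monic, and
  $z\sim\zeta^aw^{1/d}$ in sheet $a$ because the monodromy at infinity is
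  $\delta$. So it has the given factorization.

  If $p$ is any element of $\poly(V)$ with this factorization, matching
  sheets identifies its compactified domain with $\Sigma$, and its
  variable becomes a coordinate normalized in the same way. Hence $p$ is
  the polynomial just constructed.
\end{proof}

Each $\sigma_r$ is the monodromy of a loop that crosses only the $r$th
cut. Thus $p\in\poly(V)$ is also determined by the values of $\rho_p$ on
any generating set of $\pi_1(\C\setminus V,b)$.

\section{Rectangles, Intervals and Theorems~\ref{main:rect}
  and~\ref{main:int}}\label{sec:rect}

This section identifies $\poly(\Qb)$ with $X$, first as a topological
space and then as a metric space.

\begin{defn}[Side functions]\label{def:side}
  For $p\in\poly(\Qb)$, put $\lambda_p(x)=\rho_p(\gamma_{x,N})$ and
  $\mu_p(y)=\rho_p(\gamma_{N,y})$. By \eqref{eq:quadrant}, these are the
  subwords given by the critical values to the left of $x$ and by those
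  below $y$. Lemma~\ref{lem:subwords} shows that they are weakly
  increasing functions with values in $\NC$, each defined at all but
  finitely many points, and that
  \begin{equation}\label{eq:meet}
    \rho_p(\gamma_{x,y})=\lambda_p(x)\wedge\mu_p(y).
  \end{equation}
  They equal $1$ before the intervals $\Ib$ and $\Jb$, respectively, and
  $\delta$ after them. So nothing is lost by restricting them to these
  intervals, which gives a point $\Phi(p)=(\lambda_p,\mu_p)$ of
  $|\NC|\times|\NC|$. In the language of \cite{DM}, their values are the
  left and bottom side permutations of $p$.
\end{defn}

\begin{prop}[Homeomorphism]\label{prop:homeo}
  The map $\Phi$ is a homeomorphism from $\poly(\Qb)$ onto $X$.
\end{prop}

\begin{proof}
  \emph{The image lies in $X$.} Use nearly vertical cuts. Then
  $\lambda_p(x)$ is a prefix and $\mu_p(y)$ is a subword, so they are
  compatible by Example~\ref{ex:prefix}.

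  \emph{The image contains $X$.} Take a point of $X$, with chains
  $(\lambda_i)$, $(\mu_j)$ and subdivisions $(x_i)$, $(y_j)$. Extend both
  chains by $1$ and $\delta$, and apply Lemma~\ref{lem:grid}. Nearly
  vertical cuts order the grid $V=\{(x_i,y_j)\}$ just as that lemma
  orders the factors $\sigma_{ij}$. Proposition~\ref{prop:cuts} gives a
  polynomial $p$ with permutation $\sigma_{ij}$ at $(x_i,y_j)$. By
  \eqref{eq:quadrant}, $\lambda_p=\lambda_i$ on $(x_{i-1},x_i)$ and
  $\mu_p=\mu_j$ on $(y_{j-1},y_j)$.

  \emph{The map is injective.} Let $p\neq q$, and cut from all critical
  values of both. By Proposition~\ref{prop:cuts}, their permutations
  differ at some point $v$. Choose such a $v$ that is minimal in the
  coordinatewise order on $\R^2$, and take $(x,y)$ slightly above and to
  the right of it. The two products \eqref{eq:quadrant} differ in exactly
  one factor, so they are unequal. By \eqref{eq:meet},
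  $\Phi(p)\neq\Phi(q)$.

  \emph{The map is continuous.} Let $p_\nu\to p$. For all but finitely
  many $x$, stability gives $\lambda_{p_\nu}(x)=\lambda_p(x)$ for large
  $\nu$. The barycentric coordinate at a vertex $\sigma$ is the average
  over $\Ib$ of the indicator function of $\{x\mid\lambda_p(x)=\sigma\}$,
  so these coordinates converge by bounded convergence. The same applies
  to $\mu$.

  Since $\poly(\Qb)$ is compact (Lemma~\ref{lem:ball}), $\Phi$ is a
  homeomorphism.
\end{proof}

\begin{defn}[Stratified Euclidean metric]\label{def:metric}
  Give $\C^n/\sym_n$ the quotient of the Euclidean metric. The
  \emph{stratified Euclidean metric} on $\poly(\Ub)$ is the path metric
  pulled back through $\cvl$: the length of a path of polynomials is the
  length of its path of critical values.
\end{defn}

As one would expect, this metric can be checked one cell at a time.

\begin{lem}[Cellwise isometries]\label{lem:metric}
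  Let $\Ub$ be a rectangle, segment or round circle, with its path
  metric. Let $K$ be a finite complex of convex Euclidean cells glued by
  isometries of faces, and let $\Psi\colon K\to\poly(\Ub)$ be a
  homeomorphism. If, on each closed cell, $F=\cvl\circ\Psi$ lifts to a
  locally distance-preserving map into $\Ub^n$, then $\Psi$ is an
  isometry.
\end{lem}

\begin{proof}
  The map $F$ does not lengthen segments in cells, so $\Psi$ does not
  increase distances. For the reverse inequality, note that
  $\Ub^n\to\Ub^n/\sym_n$ preserves the distance from any given point to
  all sufficiently close points. Hence every $\xi'$ close enough to a
  given $\xi\in K$ is joined to it by a segment in a closed cell whose
  length is the distance from $F(\xi)$ to $F(\xi')$. By compactness, any
  path in $K$ can be subdivided so that consecutive points form such a
  pair, in one order or the other. Its image under $F$ is therefore at
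  least as long as a polygonal path with the same endpoints.
\end{proof}

\begin{defn}[Basketballs]\label{def:basketballs}
  Place points $T_1,L_1,B_1,R_1,\ldots,T_d,L_d,B_d,R_d$ counterclockwise
  on a circle. Two permutations $\lambda,\mu$ give two families of
  chords, $B_aT_{\lambda(a)}$ and $R_aL_{\mu(a)}$. The pair is a
  \emph{basketball} if the chords in each family are disjoint and every
  chord crosses exactly one chord of the other family.
\end{defn}

We quote three counts. There are $\frac{1}{3d+1}\binom{4d}{d}$
basketballs \cite{MSS}. The lattice $\NC$ has that same number of weakly
increasing triples, and it has $d^{d-2}$ maximal chains
\cite{Kreweras,Edelman}.

\begin{thm}[Theorem~\ref{main:rect}]\label{thm:rect}
  The map $\Phi\colon\poly(\Qb)\to X$ is an isometry. The complex $X$ is
  a closed $2n$-ball, its vertices are the basketballs, and it has
  $n!\,d^{d-2}$ cells of dimension $2n$.
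\end{thm}

\begin{proof}
  By the proof of Proposition~\ref{prop:homeo}, the critical values on an
  open cell of $X$ are the points $(x_i,y_j)$ with multiplicities
  $\ell(\sigma_{ij})$, and the $\sigma_{ij}$ depend only on the cell. By
  continuity this formula holds on the closed cell. It defines an affine
  map into $\Qb^n$ that pulls the Euclidean metric back to
  \[
    \sum_{i,j}\ell(\sigma_{ij})\,(dx_i^2+dy_j^2).
  \]
  Subwords are reduced, so
  $\sum_j\ell(\sigma_{ij})=\ell(\lambda_{i+1})-\ell(\lambda_i)$ and
  $\sum_i\ell(\sigma_{ij})=\ell(\mu_{j+1})-\ell(\mu_j)$. The displayed
  form is thus the product of the two orthoscheme metrics. By
  Lemma~\ref{lem:metric}, $\Phi$ is an isometry, and by
  Lemma~\ref{lem:ball}, $X$ is a ball.

  If $\Phi(p)$ is a vertex $(\lambda,\mu)$, then the critical values of
  $p$ are corners of $\Qb$. The preimage of $\overline\Omega$ is a disk
  whose $4d$ sides lie over the top, left, bottom and right sides in
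  turn. Name them $T_a,L_a,B_a,R_a$, with $z_a$ between $L_a$ and $B_a$.
  The vertical and horizontal segments across $\overline\Omega$ through
  the center of $\Qb$ form a cross missing $\cvl(p)$, which lifts to $d$
  disjoint crosses. By Definition~\ref{def:side}, the lifted segments
  join $B_a$ to $T_{\lambda(a)}$ and $R_a$ to $L_{\mu(a)}$. So every
  vertex is a basketball. Vertices correspond bijectively to triples
  $\tau_1\leq\tau_1\tau_2\leq\tau_1\tau_2\tau_3$ in $\NC$
  (Definition~\ref{def:compatible}), so the counts above show that every
  basketball is a vertex.

  Finally, a maximal chain is a factorization of $\delta$ into $n$
  transpositions. By Example~\ref{ex:prefix} and Lemma~\ref{lem:grid},
  the $\mu$ compatible with all of its members are exactly the subwords
  of this factorization. They form a Boolean lattice, which has $n!$
  maximal chains.
\end{proof}

\begin{thm}[Theorem~\ref{main:int}]\label{thm:int}
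  The map $p\mapsto\lambda_p$ is an isometry from $\poly(\Ib)$ to
  $|\NC|$.
\end{thm}

\begin{proof}
  Take $\Qb=\Ib\times[0,1]$. Since $\ell(\mu_p(y))$ counts the critical
  values below $y$, we have $p\in\poly(\Ib)$ exactly when $\mu_p$ is the
  constant $\delta$. Every pair $(\lambda,\delta)$ is compatible, so
  $\Phi$ carries $\poly(\Ib)$ onto $|\NC|\times\{\delta\}$.
  Lemma~\ref{lem:metric} applies to this subcomplex as before.
\end{proof}

\begin{rem}[Ambient distances]
  Distances in $\poly(\Qb)$ and $\poly(\Ib)$ do not change if paths are
  allowed to run through all of $\poly(\C)$. Indeed, for a rectangle
  $\Qb'\supset\Qb$, restricting step functions retracts $\poly(\Qb')$
  onto $\poly(\Qb)$. This replaces each $x_i$ and $y_j$ by the nearest
  point of $\Ib$ or $\Jb$, so it does not increase lengths. Neither does
  the retraction $(\lambda,\mu)\mapsto(\lambda,\delta)$ onto
  $\poly(\Ib)$.
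\end{rem}

\section{Annuli, Circles and Theorems~\ref{main:ann}
  and~\ref{main:circ}}\label{sec:ann}

This section bends the rectangle until two of its sides meet. Fix a large
closed disk $\Db\subset\Omega$. By a \emph{near-homeomorphism} we mean a
uniform limit of homeomorphisms of $\C$ that are the identity outside
$\Db$.

\begin{lem}[Pushing forward]\label{lem:push}
  For each near-homeomorphism $f$ and each $p\in\poly(\Db)$, there is a
  unique $q=f_*p$ in $\poly(\Db)$ such that
  \begin{equation}\label{eq:push}
    \cvl(q)=f(\cvl(p))\quad\text{and}\quad
    \rho_q(f\circ\gamma)=\rho_p(\gamma)
  \end{equation}
  for all loops $\gamma$ with $f\circ\gamma$ missing $\cvl(q)$. It
  depends continuously on $(f,p)$, and $f_*$ maps $\poly(\Db)$ onto
  itself.
\end{lem}

\begin{proof}
  Let $V$ be the set underlying $f(\cvl(p))$, and let $\eta$ be a loop
  missing $V$. If $g$ is one of the approximating homeomorphisms and is
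  close enough to $f$, then $f\circ g^{-1}\circ\eta$ is close to $\eta$,
  and hence homotopic to it in $\C\setminus V$. So \eqref{eq:push}
  determines $\rho_q(\eta)$, and $q$ is unique.

  Suppose that $f$ is a homeomorphism. Then $f\circ p$ is a covering over
  $\C\setminus V$, with the same local degrees and the same labeled fiber
  over $b$ as $p$. Cutting it as in Definition~\ref{def:cuts} gives a
  reduced factorization of $\delta$, and Proposition~\ref{prop:cuts}
  supplies $q$. In this case $(f^{-1})_*$ is inverse to $f_*$.

  By stability, the triples $(f,p,q)$ satisfying \eqref{eq:push} form a
  closed set. Since $\poly(\Db)$ is compact, existence and surjectivity
  pass to uniform limits by taking subsequences, and continuity follows
  from the closed graph.
\end{proof}

In particular, ambient homeomorphisms of $\Ub$ do not change the topology
of $\poly(\Ub)$, so we may work with round annuli and circles.

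\begin{defn}[Wrapping]\label{def:wrap}
  Let $\Ab$ be a round annulus centered at $0$ with outer circle $\Tb$,
  and let $\Qb=\Ib\times[0,1]$, both in the interior of $\Db$. Carry
  $\Qb$ onto the lower half of $\Ab$ by a homeomorphism supported in
  $\Db$, so that the argument is affine in $x$, the modulus is affine in
  $y$, and $\Ib$ lands in $\Tb$. Then, on each concentric circle in
  $\Ab$, stretch the lower semicircle uniformly over the whole circle and
  crush the upper semicircle to its top point. Taper this to the identity
  through homeomorphisms of the nearby circles outside $\Ab$. Stopping
  just short of crushing gives homeomorphisms, so the composite $f$ is a
  near-homeomorphism. It maps $\Qb$ onto $\Ab$ and glues the left and
  right sides to form a radial \emph{seam}. Over the complement of the
  seam, $f$ is a homeomorphism.
\end{defn}

Below, a \emph{lasso} is a loop that follows an arc from $b$ toward a
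puncture, circles the puncture counterclockwise, and returns along the
arc.

\begin{thm}[Theorem~\ref{main:ann}]\label{thm:ann}
  The map $f_*\colon\poly(\Qb)\to\poly(\Ab)$ is a quotient map that is
  injective on each open cell. If the images of two open cells meet, then
  $f_*$ identifies their closures by an isometry that preserves
  barycentric coordinates.
\end{thm}

\begin{proof}
  If $q\in\poly(\Ab)$ has no critical value on the seam, then any
  preimage supplied by Lemma~\ref{lem:push} lies in $\poly(\Qb)$. Such
  $q$ are dense, since replacing $q(z)$ by $\alpha^dq(z/\alpha)$ with
  $|\alpha|=1$ rotates the critical values. As $\poly(\Qb)$ is compact,
  $f_*$ is onto $\poly(\Ab)$ and is a quotient map.

  On an open cell, each interior $x_i$ is the real part of a positive
  number of critical values, and that number is the coefficient of
  $dx_i^2$ in the metric. The same holds for the $y_j$ and imaginary
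  parts. All of these data can be read from the arguments and moduli of
  $\cvl(f_*p)$. So $f_*$ is injective on open cells, and two points with
  the same image have the same coordinates $\xi=((x_i),(y_j))$ in cells
  with the same metric.

  Let $q_\xi$ and $q'_\xi$ be the images of the points of these two open
  cells with coordinates $\xi$. Both have critical values in
  $V_\xi=\{f(x_i,y_j)\}$, a set whose $k(l+1)$ points move continuously
  without colliding. Lassos that generate $\pi_1(\C\setminus V_\xi,b)$
  still do so after a small change in $\xi$, and their monodromies are
  stable. By Proposition~\ref{prop:cuts}, the condition $q_\xi=q'_\xi$ is
  open. It is also closed, so it holds for all $\xi$ by connectedness,
  and it extends to the closed cells by continuity.
\end{proof}

\begin{defn}[Dual braid complex]\label{def:dual}
  The \emph{dual braid complex} $K_d$ \cite{Brady,BM} is the quotient of
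  $|\NC|$ in which simplices with the same sequence
  $(s_1,\ldots,s_{k-1})$ are identified, preserving barycentric
  coordinates. The notation is that of Definition~\ref{def:step}.
\end{defn}

\begin{thm}[Theorem~\ref{main:circ}]\label{thm:circ}
  If $\Ib$ and $\Tb$ have the same length, then
  $f_*\colon\poly(\Ib)\to\poly(\Tb)$ induces an isometry from $K_d$ to
  $\poly(\Tb)$.
\end{thm}

\begin{proof}
  Since $f^{-1}(\Tb)\cap\Qb=\Ib$, Theorem~\ref{thm:ann} shows that this
  map is onto and that it only identifies points with the same
  subdivision $(x_i)$. Fix this subdivision. Join $b$ to the $k$ points
  $f(x_0),\ldots,f(x_{k-1})$ by arcs with disjoint interiors that lie in
  $\Omega$ and outside $\Tb$. The resulting lassos $\eta_i$ generate the
  fundamental group of the complement of these points, and in a suitable
  order their product is $\partial\Omega$. Hence $f_*p$ is determined by
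  its monodromy along $\eta_1,\ldots,\eta_{k-1}$.

  For $0<i<k$, the lasso $\eta_i$ misses the seam, so it is the image of
  a lasso around $x_i$ whose arc runs outside $\Qb$. The group
  $\pi_1(\C\setminus\Qb,b)$ is generated by $\partial\Omega$. Up to
  conjugation by a power of $\partial\Omega$, we may therefore assume
  that this arc runs below $\Qb$. The lasso then crosses only the cut at
  $x_i$, whose permutation is $s_i$ by \eqref{eq:quadrant}. Thus
  $\rho_{f_*p}(\eta_i)=\delta^{e_i}s_i\delta^{-e_i}$, where $e_i$ depends
  only on $\eta_i$. It follows that two points have the same image
  exactly when they have the same $x_i$ and $s_i$ for $0<i<k$. This gives
  a homeomorphism $K_d\to\poly(\Tb)$. Since $f|_\Ib$ parametrizes $\Tb$
  by arclength, it is an isometry by Lemma~\ref{lem:metric}.
\end{proof}

We end with the consequence for polynomials with distinct roots.

\begin{cor}[Spine and compactification]\label{cor:spine}
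  Let $\Tb$ be the unit circle and let $\Ab=\{e^{-1}\leq|w|\leq e\}$.
  Both $\poly(\C\setminus\{0\})$ and $\poly(\Ab)$ deformation retract
  onto $\poly(\Tb)\cong K_d$, and the first is homeomorphic to a dense
  open subset of the second.
\end{cor}

\begin{proof}
  For $t\in[0,1]$ and $c\geq0$, let $g_{t,c}$ preserve arguments and act
  on $r=\log|w|$ by $r\mapsto tr$ for $|r|\leq c$, by the identity for
  $|r|\geq c+1$, and affinely in between. Let $c(p)$ be the maximum of
  $|r|$ over $\cvl(p)$, and put $H_t(p)=(g_{t,c(p)})_*p$. Enlarging $\Db$
  and $\Omega$ does not affect \eqref{eq:push}, so $H$ is well defined
  and continuous. As $t$ decreases from $1$ to $0$, it gives both
  deformation retractions.

  The map $p\mapsto H_{1/(1+c(p))}(p)$ changes $c$ to $c/(1+c)$. We can
  recover $c(p)$ continuously from the image, and then recover $p$ by
  pushing forward along $g_{1/(1+c),c}^{-1}$. So this map is a
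  homeomorphism onto $\{c<1\}$. Letting $t\to1$ in $H_t$ shows that this
  set is dense in $\{c\leq1\}=\poly(\Ab)$.
\end{proof}

\end{document}
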